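\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tin}{t_{\rm in}}
\newcommand{\tc}{t_{\rm c}}

\title[Sharp rates from QGSW to Euler]{Sharp Rates of Convergence in Ideal Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast Yudovich solutions of the quasi-geostrophic shallow-water equation approach those of the Euler equations as the inverse Rossby radius $\sqrt\lambda$ vanishes. Houamed and Maga\~na proved strong convergence, with the rate $\lambda^{\frac12\exp(-CT)}$ in $\dot H^{-1}$ up to a logarithm. We remove their hypothesis on the initial velocities and include the endpoint $L^1$. We then show that the exponent does not deteriorate at all before a time of order $\|\Omega_0\|_{L^\infty}^{-1}$. The optimal rate there is $\sqrt\lambda$, and $\lambda|\log\lambda|$ for compactly supported data.

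For large times, the exponential deterioration does occur. For a generic bounded, compactly supported, odd-odd vorticity, the distance between the two solutions on $[0,T]$ is at least $\lambda^{C\exp(-cT)}$ along a sequence $\lambda\to0$, in every negative Sobolev norm. The same construction shows that the exponential decay of the exponent in Yudovich's energy estimate for the Euler equations cannot be avoided. The mechanism is a cascade of echoes in a large oscillating strain, which the fluid generates by itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

\subsection{Setup and Motivation}

We compare, on $\R^2$, the quasi-geostrophic shallow-water equation
\begin{equation}\label{QGSW}\tag{QGSW}
\partial_t\omega_\lambda+u_\lambda\cdot\nabla\omega_\lambda=0,\qquad u_\lambda=\nabla^\perp(\lambda-\Delta)^{-1}\omega_\lambda,\qquad \omega_\lambda|_{t=0}=\omega_{0,\lambda},
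\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$, with its formal limit as $\lambda\to0$,
\begin{equation}\label{Euler}\tag{Euler}
\partial_t\Omega+v\cdot\nabla\Omega=0,\qquad v=\nabla^\perp(-\Delta)^{-1}\Omega,\qquad \Omega|_{t=0}=\Omega_0 .
\end{equation}
For data in $L^1\cap L^\infty$, each equation has a unique global solution, transported by the measure-preserving flow of a log-Lipschitz field \cite{Y63,HM,MMO}.

Maga\~na, Mateu and Orobitg \cite{MMO} justified the limit locally in time in little H\"older spaces. In the Yudovich class, Houamed and Maga\~na \cite{HM} proved that convergence of the data in $L^2\cap\dot H^{-1}$ implies convergence of the solutions in $L^\infty_tL^p_x$ for $1<p<\infty$. They also treated $p=\infty$ for continuous data. For equal data, they obtained
\begin{equation}\label{old}
\norm{\omega_\lambda-\Omega}_{L^\infty([0,T];\dot H^{-1})}\lesssim_T\lambda^{\frac12\exp(-CT)}|\log\lambda|^{\frac12},
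\end{equation}
where $\|f\|_{\dot H^{-1}}=\|\nabla^\perp\Delta^{-1}f\|_{L^2}$.

An exponent which decays from the first instant is a familiar feature of this class. It appears in Yudovich's energy estimate \cite{Y63}, and in the rates for the inviscid limit of Chemin \cite{Ch96} and Seis \cite{Se}; see also \cite{CDE}. Bahouri and Chemin \cite{BC} showed that the H\"older exponent of the flow map can decay exponentially. Their example concerns particles close to one point, and it gives no lower bound for the distance between two solutions. To our knowledge, it has remained open whether the loss in estimates such as \eqref{old} is real. We show that it is absent for short times and present for long times.

\subsection{Main results: Statements and Discussions}

\begin{thm}[Strong convergence and its rate]\label{thm:1}
Let $T>0$, let $0<\lambda\le\frac12$, and let $\omega_{0,\lambda}$ and $\Omega_0$ have norm at most $M$ in $L^1\cap L^\infty$.
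\begin{enumerate}
\item[(i)] Let $1\le p\le\infty$, with $\Omega_0$ uniformly continuous if $p=\infty$. If $\omega_{0,\lambda}\to\Omega_0$ in $L^p$, then $\omega_\lambda\to\Omega$ in $L^\infty([0,T];L^p)$, and the velocities and flows converge uniformly. If also $\omega_{0,\lambda}-\Omega_0\to0$ in $\dot H^{-1}$, then $\omega_\lambda-\Omega\to0$ in $L^\infty([0,T];\dot H^{-1})$.
\end{enumerate}
Assume now that $\omega_{0,\lambda}=\Omega_0$. Let $\varepsilon_\lambda=\sqrt\lambda$, or $\varepsilon_\lambda=\lambda|\log\lambda|$ if $\Omega_0$ has compact support. There are absolute constants $c_0,C_0>0$ such that, for $0\le t\le T$:
\begin{enumerate}
\item[(ii)] $\norm{(\omega_\lambda-\Omega)(t)}_{\dot H^{-1}}\le C\varepsilon_\lambda^{\exp(-C_0Mt)}$.
\item[(iii)] If $t\le T_*=c_0/\|\Omega_0\|_{L^\infty}$, then $\norm{(\omega_\lambda-\Omega)(t)}_{\dot H^{-1}}\le Ct\,\varepsilon_\lambda$.
\end{enumerate}
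Here $C$ depends on $M$ and $T$, and on the diameter of the support when $\varepsilon_\lambda=\lambda|\log\lambda|$.
\begin{enumerate}
\item[(iv)] Both rates in {\rm(iii)} are optimal. The reverse bound $\ge ct\lambda|\log\lambda|$ holds, for small $t$ and $\lambda$, whenever $\Omega_0$ has compact support, has nonzero integral, and is not radial about any point. The rate $\sqrt\lambda$ cannot be improved uniformly on bounded subsets of $L^1\cap L^\infty$.
\end{enumerate}
\end{thm}

In view of (iii), one may hope for a rate without loss at all times. Our principal result rules this out. Call a function \emph{odd-odd} if it is odd in each variable, and let
\[
\cY=\{f \text{ odd-odd}:\ |f|\le1,\ \supp f\subset\{|x|\le1\}\}.
\]
This is a complete metric space for the $L^1$ distance.

\begin{thm}[Sharpness of the exponential loss]\label{thm:2}
There are absolute constants $\Theta>0$ and $(C_m)_{m\ge1}$, and a dense $G_\delta$ subset of $\cY$, with the following property. For every $\Omega_0$ in this subset, every $T\ge2\Theta$ and every $m\ge1$, the solutions of \eqref{QGSW} and \eqref{Euler} with the same datum $\Omega_0$ satisfy
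\[
\norm{\omega_\lambda-\Omega}_{L^\infty([0,T];H^{-m})}\ge\lambda^{C_m2^{-T/\Theta}}
\]
along a sequence $\lambda\to0$.
\end{thm}

\begin{cor}[Sharpness of Yudovich's estimate]\label{cor}
There is an absolute constant $C$ with the following property. For every $T\ge2\Theta$, there are pairs of solutions of \eqref{Euler}, with initial vorticities bounded by one and supported in a fixed disc, such that $\epsilon=\|v(0)-\tilde v(0)\|_{L^2}$ is positive and arbitrarily small, and
\[
\norm{v-\tilde v}_{L^\infty([0,T];L^2)}\ge\epsilon^{C2^{-T/\Theta}}.
\]
\end{cor}

\begin{rem}[The exponent of convergence]
Let $\alpha(T)$ be the supremum of the $\alpha$ for which $\|\omega_\lambda-\Omega\|_{L^\infty([0,T];\dot H^{-1})}=O(\lambda^\alpha)$. Every $\Omega_0\in\cY$ has $\alpha(T)\ge1$ for $T\le T_*$. For generic $\Omega_0\in\cY$ and all large $T$,
\[
e^{-CT}\le\alpha(T)\le e^{-cT}.
\]
We do not determine the best constants $c$ and $C$, nor the first time at which a loss can occur.
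\end{rem}

\begin{rem}[The endpoint $p=\infty$]
In this case, our argument for Theorem \ref{thm:1}(i) is the flow-map argument of \cite{HM}. The property of $\Omega_0$ which it uses is uniform continuity, and we have stated it accordingly.
\end{rem}

\subsection{Challenges and Methods of proof}

\subsubsection*{Convergence without loss}
We compare the two flows. The Lagrangian approach to stability goes back to \cite{MP,Lo}, and was applied to the inviscid limit in \cite{CCS}. The maximal-function bound for difference quotients is used as in \cite{CDL}. Since $\nabla v$ is exponentially integrable, its unboundedness can be paid for by lowering a Lebesgue exponent in time, as in \cite{CDE,BN}. We apply this device to the distance between the two nonlinear flows. No power of $\lambda$ is lost while the exponent stays above $2$.

\subsubsection*{Sharpness of the loss}
A hyperbolic point separates particles quickly, but only on a very small set. To change the solution in a weak norm, we make the same piece of fluid undergo a large strain many times, with alternating signs. We proceed in three levels, with a large parameter $N\sim|\log\lambda|$.

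In \underline{\textbf{Level One}}, we spread an odd-odd vorticity over a number of dyadic scales proportional to $N$. In logarithmic coordinates, it obeys a simple limit model, in which the strain can be prescribed. We obtain a strain of size $2^{-i}N$ which changes sign many times during the $i$-th window of time. The formula for the strain is the leading term in the key lemma of Kiselev and \v Sver\'ak \cite{KS}; see also \cite{Zl}. Sums over many scales are used in the same spirit in \cite{BL,EJ}.

In \underline{\textbf{Level Two}}, we place a wave packet of frequency $(K,K)$ in this strain. When the packet is stretched horizontally, a perturbation of frequency $(K,0)$ produces a larger one of frequency $(0,K)$. When the strain is reversed, the roles are exchanged. This combines the Orr mechanism \cite{Orr} with an echo, as in the chains studied near Couette flow in \cite{BM,DM}. We justify it by approximate solutions of arbitrarily high order, following Grenier's method \cite{Gr}.

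In \underline{\textbf{Level Three}}, the difference between the two equations creates the first perturbation. Each window replaces its size by the square root, and hands it to a packet of larger scale. Relays from small to large scales were recently used to prove nonuniqueness with unbounded vorticity \cite{Choi,Coi,HQSZ}. There, the smaller structures evolve faster. Here the vorticity is bounded by one, and the fast time scale has to come from the strain.

\section{Tool Box}

\subsection{Kernels and stability}

Let $G_0=-\frac1{2\pi}\log|x|$ and $G_\lambda=\frac1{2\pi}\mathsf K_0(\sqrt\lambda|x|)$, where $\mathsf K_0$ is the modified Bessel function. Write $\cB_\lambda f=\nabla^\perp G_\lambda*f$. The series for $\mathsf K_0$ and its exponential decay \cite[\S\S9.6--9.7]{AS} give, uniformly in $\lambda\in[0,1]$,
\begin{equation}\label{ker1}
|\nabla^mG_\lambda(x)|\le C_m|x|^{-m}\quad(m\ge1),\qquad|\nabla(G_\lambda-G_0)|\le C\sqrt\lambda .
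\end{equation}
On bounded sets, they also give
\begin{equation}\label{ker2}
\nabla(G_\lambda-G_0)=\frac{\lambda|\log\lambda|}{8\pi}\,x+O(\lambda),\qquad
\partial_1\partial_2(G_\lambda-G_0)=-\frac\lambda{4\pi}\frac{x_1x_2}{|x|^2}+O(\lambda^{3/2}).
\end{equation}
By \eqref{ker1}, $\cB_\lambda f$ has the modulus of continuity $C\|f\|_{L^1\cap L^\infty}\,d\log(e+1/d)$. Moreover, $\|\cB_\lambda f\|_{L^\infty}\le C\|f\|_*$, where $\|\cdot\|_*$ is the norm of $L^{4/3}\cap L^4$.

\begin{lem}[Stability]\label{lem:stab}
Let $\lambda\in[0,1]$, and let $f$ and $g$ be bounded by $M$ in $L^1\cap L^\infty$ on $[0,T]$. Let $V$ and $V'$ be bounded, divergence-free, log-Lipschitz fields, the log-Lipschitz constant of $V$ being at most $CM$. Suppose that
\[
\partial_tf+(V+V'+\cB_\lambda f)\cdot\nabla f=0,\qquad\partial_tg+(V+\cB_\lambda g)\cdot\nabla g=r,
\]
and let $X$ and $Y$ be the corresponding flows. Let $\mathcal S\supset\supp f(0)$, and suppose that
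\[
\eta:=\|f(0)-g(0)\|_*+\|r\|_{L^1_tL^{4/3}\cap L^1_tL^4}+\sup_{[0,T]\times\mathcal S}|V'\circ X|\le1 .
\]
Then $d(t)=\sup_{\mathcal S}|X-Y|$ satisfies
\[
d(t)\le C(M,T)\,\eta^{\exp(-C_0Mt)},\qquad\|\cB_\lambda(f-g)\|_{L^\infty}\le CMd\log(e+1/d)+C\eta .
\]
\end{lem}

\begin{proof}
We have $\|f(0)-g(t)\circ Y\|_*\le\eta$. Up to $C\eta$, the field $\cB_\lambda(f-g)(x)$ therefore equals
\[
\int\big[\nabla^\perp G_\lambda(x-X(y))-\nabla^\perp G_\lambda(x-Y(y))\big]f(0,y)\,dy .
\]
The region $|x-X(y)|\le2d$ contributes $CMd$. By \eqref{ker1} and the mean value theorem, the remaining region contributes $CMd\log(e+1/d)$. Hence $d(t)\le CT\eta+C_0M\int_0^td\log(e+1/d)$, and Osgood's lemma concludes the proof.
\end{proof}

We will combine this with the following fact. If measure-preserving maps $Z_n$ tend uniformly to the identity, then
\begin{equation}\label{comp}
f\circ Z_n\to f\quad\text{in }L^p,\qquad\text{for all } f\in L^p,\ 1\le p<\infty .
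\end{equation}
This is clear for $f\in C_c$, and follows in general by density. In particular, for fixed $\lambda$, the solution depends continuously in $L^1$ on data which are bounded in $L^1\cap L^\infty$.

We also use the classical inequality, in which $\mathcal M$ is the maximal function,
\begin{equation}\label{max}
|\varphi(x)-\varphi(y)|\le C|x-y|\big(\mathcal M\nabla\varphi(x)+\mathcal M\nabla\varphi(y)\big)\quad\text{a.e.}
\end{equation}

\begin{lem}\label{lem:dual}
If $X$ and $Y$ are measure-preserving bijections, $f\in L^1\cap L^\infty$ and $2\le p\le4$, then
\[
\norm{\cB_0(f\circ X^{-1}-f\circ Y^{-1})}_{L^p}\le C\norm{|X-Y|f}_{L^p}.
\]
\end{lem}

\begin{proof}
Pairing the left-hand field with a test field $\Phi$ gives $\pm\int(\varphi\circ X-\varphi\circ Y)f$, where $\varphi=\Delta^{-1}\operatorname{curl}\Phi$. Use \eqref{max}, H\"older's inequality, and $\|\mathcal M\nabla\varphi\|_{L^{p'}}\le C\|\Phi\|_{L^{p'}}$.
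\end{proof}

\subsection{Odd-odd fields and wave packets}

Both equations preserve odd-odd symmetry. Functions defined on the first quadrant are always extended with this symmetry. If $f$ is odd-odd, then so is $\psi=G_\lambda*f$, and
\begin{equation}\label{U}
\cB_\lambda f=(-x_1U_1,\,x_2U_2).
\end{equation}
Here $U_1$ and $U_2$ are the averages of $\partial_1\partial_2\psi$ over the horizontal and the vertical segment from $x$ to the axes. If $f$ is supported in a fixed disc, the log-Lipschitz bound gives $|U_d|\le C\|f\|_{L^\infty}\log(e+1/|x_d|)$. By \eqref{ker2}, replacing $\lambda$ by $0$ changes $U_d$ by $O(\lambda\|f\|_{L^1})$ on bounded sets.

From now on, all objects depend on a parameter $N\to\infty$. We write $F=\cO(s)$ if
\[
\|F\|_{C^m}\le e^{o(N)}s\quad\text{for every }m,
\]
uniformly in time. Thus $\cO(0)=0$. We call $F$ \emph{negligible} if $F=\cO(e^{-nN})$ for every $n$.

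A \emph{frame} is a pair $L=(L_1,L_2)$ with $e^{-CN}\le L_d\le1$. It defines coordinates $y_d=x_d/L_d$ and a \emph{box} $\{y\in[1,2]^2\}$. The normalized stream function of $f$ on the box is
\[
\Psi_L[f](y)=(L_1L_2)^{-1}(G_\lambda*f)(L_1y_1,L_2y_2).
\]

\begin{lem}[Distant sources]\label{lem:far}
Let $f\in L^1$ be odd-odd with $|f|\le1$, and let $\Lambda=L_d$ be the larger of $L_1$ and $L_2$.
\begin{enumerate}
\item[(a)] If $f=0$ on $\{|x|<r\}$ and $r\ge8\Lambda$, then $\Psi_L[f]=Sy_1y_2+\cO(\Lambda/r)$, where $S=\int f\,\partial_1\partial_2G_\lambda$.
\item[(b)] If $\supp f$ is at distance at least $c\Lambda$ from the segments joining the points of the box to their projections on the $x_d$-axis, then $\Psi_L[f]=\cO(\epsilon)$, where $\epsilon=\int|f|(\Lambda^2+|x|^2)^{-1}dx$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), we have $|\nabla^m\partial_1\partial_2\psi|\le C_mr^{-m}$ on $\{|x|<r/2\}$ for $m\ge1$. It suffices to write $\psi/(x_1x_2)$ as the average of $\partial_1\partial_2\psi$ over the rectangle with corners $0$ and $x$.

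In (b), \eqref{ker1} gives $|\nabla^m\psi|\le C_m\epsilon\Lambda^{2-m}$ on the segments, for $m\ge1$. For $m=1$ and the part of $f$ in $\{|x|>8\Lambda\}$, this uses that the gradient of the corresponding stream function vanishes at the origin. Since $\psi=0$ on the axis, integration along the segments gives the claim.
\end{proof}

A \emph{packet} with frame $L$, frequencies $K_1,K_2\in[e^{cN},e^{CN}]$ and \emph{profile} $F(y,\vartheta)$ is the vorticity
\[
F(y,K_1y_1,K_2y_2).
\]
Here $F$ is smooth on $\R^2\times\mathbb T^2$ and supported in $y\in[1,2]^2$. Its \emph{mode} $(p,q)$ is its Fourier component along $e^{i(p\vartheta_1+q\vartheta_2)}$. The interaction of packets is governed by the positive kernel
\[
\mathsf E_{\beta,\rho}(y,y')=\frac\rho2\big(e^{-\beta|y-\rho y'|}-e^{-\beta(y+\rho y')}\big),\qquad
\cE_{\beta,\rho}\phi(y_1,y_2)=\int_1^2\mathsf E_{\beta,\rho}(y_2,y')\phi(y_1,y')\,dy' .
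\]
We write $[p]=1$ if $p\ne0$, and $[0]=0$.

\begin{lem}[Packets in one column]\label{lem:int}
Let $\rho=1$ or $\max(\rho,1/\rho)\ge N$. Set $\tau=\min(1,\rho^2)$ and $\gamma=L_2/L_1$. Let $f=\phi(y')e^{i(pK_1y_1'+qK_2y_2')}$ in the coordinates $y'$ of the frame $(L_1,\rho L_2)$, where $\phi=\cO(1)$ is supported in $[C^{-1},C]\times[1,2]$. Then, up to a negligible error,
\[
\Psi_L[f]=e^{i(pK_1y_1+qK_2y_2)}K_1^{-[p]}K_2^{-[q]}\,\cT_{pq}\phi ,
\]
where the linear operators $\cT_{pq}$ have the following properties.
\begin{enumerate}
\item[(a)] $\cT_{pq}\phi=\cO(\tau)$. If $\rho\ne1$ and $q\ne0$, then $\cT_{pq}=0$.
\item[(b)] Suppose that $p\ne0$ and $\max(1,\rho)\gamma\ge e^{-o(N)}$. Then $\cT_{p0}\phi=\cO(1/K_1)$ if $\rho=1$, and $\cT_{p0}=0$ otherwise.
\item[(c)] $\cT_{\pm1,0}\phi=\cE_{K_1\gamma,\rho}\phi+\cO(\tau/K_1)$.
\end{enumerate}
Each bound involves finitely many derivatives of $\phi$, and is polynomial in $(p,q)$. The same statement holds with the two directions exchanged.
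\end{lem}

\begin{proof}
Take the Fourier transform in $y_1$, and solve the Dirichlet problem on $x_2>0$. With $\langle\xi\rangle=(\xi^2+\lambda L_1^2)^{1/2}$, this gives
\begin{equation}\label{half}
\widehat\Psi(\xi,\cdot)=\langle\xi\rangle^{-1}\cE_{\gamma\langle\xi\rangle,\rho}\,\widehat f(\xi,\cdot).
\end{equation}

We first record the bounds in the second variable. If $\rho\le1/N$, the kernel is $\rho e^{-\beta y}\sinh(\beta\rho y')$. All its derivatives in $y$, $y'$ and $\log\beta$ are $O(\rho^2e^{-\beta/2})$. The case $\rho\ge N$ follows from $\mathsf E_{\beta,\rho}(y,y')=\rho^2\mathsf E_{\beta\rho,1/\rho}(y',y)$, which gives the bound $O(e^{-\beta\rho/2})$. If $\rho=1$, the operator is the convolution with $\frac12e^{-\beta|y|}$, plus an operator whose kernel is smooth and decays like $e^{-\beta}$. In all cases, $(\beta\partial_\beta)^n\cE_{\beta,\rho}$ has norm $O(\tau)$ on $C^m$, uniformly in $\beta$. For $\rho=1$, the norm of $\cE_{\beta,1}$ is also $O(1/\beta)$.

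If $q\ne0$, the smooth kernels give negligible terms, by repeated integration by parts in $y'$. The convolution gives $e^{iqK_2y_2}\cO(1/K_2)$ after one integration by parts, because $e^{-\beta|y|}$ has total variation $2$.

We turn to the first variable. As $\widehat f$ is odd in $\xi$, the factor $\langle\xi\rangle^{-1}$ is harmless near $\xi=0$. This settles the case $p=0$. If $p\ne0$, then up to a negligible error we may insert in \eqref{half} smooth cutoffs to the two windows $|\xi\mp pK_1|\le K_1/2$. On these windows, each $\xi$-derivative of the operator-valued symbol gains a factor $1/K_1$. The window around $-pK_1$ comes from the part of $f$ in $\{y_1<0\}$. Its contribution on the box is negligible, by integration by parts in $\xi$. The other window defines $\cT_{pq}$. The preceding bounds give (a) and (b), and a first-order expansion of the symbol at $\xi=pK_1$ gives (c).
\end{proof}

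\section{Three levels of amplification}

This section proves the following proposition.

\begin{prop}\label{prop:main}
There are absolute constants $\Theta$ and $C_m$ with the following property. Let $J\ge1$, and let $\omega^*\in\cY$ have compact support in $\{0<|x|<1\}$ and satisfy
\[
c_*:=-\frac1{4\pi}\int\frac{x_1x_2}{|x|^2}\,\omega^*\,dx\ne0 .
\]
Then there are data $\Omega_0^N\in\cY$, converging to $\omega^*$ in $L^1$, such that for $\lambda=e^{-N/1200}$, every $m\ge1$ and all large $N$, the two solutions with datum $\Omega_0^N$ satisfy
\[
\norm{\omega_\lambda-\Omega}_{L^\infty([0,(J+1)\Theta];H^{-m})}>\lambda^{C_m2^{-J}}.
\]
\end{prop}

We fix the following notation:
\[
T=(J+1)\Theta,\quad\ell_i=2^{-i},\quad K_i=e^{N\ell_i/100},\quad\delta_i=K_i^{-1/6},\quad k=4000,\quad\nu=\frac{2k-1}3-2400-\frac{19}2 .
\]
Thus $K_{i+1}=K_i^{1/2}$, $\lambda=K_0^{-1/12}$ and $\nu>50$. Unless they are called absolute, constants in this section may depend on $J$ and $\omega^*$, but not on $N$.

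\subsection{Prescribing the strain}

On the first quadrant, we use the coordinates $z_d=-N^{-1}\log x_d$, and we set
\[
\mu=\min(z_1,z_2),\qquad\sigma=\tfrac12(z_1+z_2),\qquad\zeta=\tfrac12(z_1-z_2).
\]
So $|x|\asymp e^{-N\mu}$, and $\zeta=0$ on the diagonal. The \emph{model flow} is
\begin{equation}\label{model}
\dot z=\Sigma(t,\mu)\,(1,-1),
\end{equation}
with a function $\Sigma$ which we now define. It preserves $\sigma$, and $\dot\zeta=\Sigma$.

Choose a smooth function $H$, equal to $0$ for $t\le0$ and to $5$ for $t\ge\Theta$, such that:
\begin{itemize}
\item the set $I=\{|H-4|\le0.1\}$ is an interval, and $H'\ge0$ outside $I$;
\item $H$ takes the value $4$ exactly $2k+1$ times, always transversally, and $|H-4|$ reaches $0.1$ between any two of these times.
\end{itemize}
Choose $0\le Q\in C_c^\infty((0,\Theta))$, constant near $I$, with $H'+Q\ge0$. For $1\le i\le J$, put
\[
h_i(t)=\ell_iH(t-i\Theta),\qquad g_i(t)=\ell_iQ(t-i\Theta).
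\]
Let $g_0=0$, and let $h_0$ increase smoothly from $0$ to $5$ on $[0,\Theta]$, crossing $4$ transversally. We call $[i\Theta,(i+1)\Theta]$ the $i$-th \emph{window}.

Let $\chi_1$ and $\chi_2$ be smooth nondecreasing functions which rise from $0$ to $1$ on $[1.1,1.3]$ and $[1.7,1.9]$, respectively. Define
\begin{equation}\label{Sigma}
\Sigma(t,\mu)=\kappa\chi_1\Big(\frac\mu{\ell_{J+1}}\Big)+\sum_{i=0}^J\Big[(h_i'+g_i)\chi_1\Big(\frac\mu{\ell_i}\Big)-g_i\chi_2\Big(\frac\mu{\ell_i}\Big)\Big],\qquad w=\frac\pi2\partial_\mu\Sigma .
\end{equation}
After slowing down $H$, $Q$ and $h_0$ by an absolute factor, which fixes $\Theta$, we have $|w|\le1$ for small $\kappa>0$. We take $\kappa$ small in terms of $J$, with $\kappa T\le10^{-3}\ell_{J+1}$.

The curves
\[
z^i(t)=(2,10)\ell_i+\Big(\kappa t+\sum_{j\ge i}h_j(t)\Big)(1,-1),\qquad0\le i\le J,
\]
solve \eqref{model}, and $\Sigma$ does not depend on $\mu$ near them. Write $\zeta^i=\frac12(z_1^i-z_2^i)$. For small $\kappa$, the function $\zeta^0$ has one zero, and for $i\ge1$ the function $\zeta^i$ has $2k+1$ zeros. All of them are simple and lie in the $i$-th window. From the start of that window on, we have
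\begin{equation}\label{rigid}
z_2^{i-1}=z_2^i,\qquad z_1^{i-1}=z_1^i+12\ell_i .
\end{equation}
Let $t_i$ be the first time at which $h_i=3\ell_i$, and let $t_{J+1}=T$. We call $[t_i,t_{i+1}]$ the $i$-th \emph{epoch}.

\begin{lem}[The model vorticity]\label{lem:W}
There is a Lipschitz function $W(t,z)$ on $[0,T]\times\R^2$, constant along \eqref{model}, with $|W|\le1$, $\supp W(t)\subset[\ell_{J+1},4]^2$ and $W(t,\sigma,\sigma)=w(t,\sigma)$. Moreover:
\begin{enumerate}
\item[(a)] during the $i$-th epoch, $\mu\le2\ell_i$ on $\supp W(t)$;
\item[(b)] if $i\ge1$ and $t\le t_i$, every point of $\supp W(t)$ with $|\mu-z_1^i(t)|\le0.06\ell_i$ has $\zeta\ge0.06\ell_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We set $W=0$ on the levels $\sigma$ where $w(\cdot,\sigma)\equiv0$. For $\sigma/\ell_{J+1}\in[1.1,1.3]$, the function $w$ does not depend on time, and $0\le\dot\zeta\le\kappa$. There we transport $w(\sigma)$, multiplied by a cutoff which equals one for $|\zeta|\le\kappa T$ and vanishes for $|\zeta|\ge2\kappa T$.

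Now let $i\le J$, and let $\sigma/\ell_i$ lie in $[1.1,1.3]$ or in $[1.7,1.9]$. Put $\mathsf h=\sum_{j>i}h_j$ in the first case, and $\mathsf h=\sum_{j\ge i}h_j$ in the second. By \eqref{Sigma},
\begin{equation}\label{strip}
\dot\zeta\ge\kappa+\mathsf h'\qquad\text{whenever }|\zeta|\le0.4\ell_i .
\end{equation}
Since $\mathsf h$ never drops by more than $0.2\ell_i$, the function $\zeta$ cannot cross either half of this strip downwards.

Suppose that $t'<t''$ and $\zeta(t')\ge0\ge\zeta(t'')$. Then $\zeta$ stays in the strip on $[t',t'']$, and \eqref{strip} gives $\mathsf h(t'')<\mathsf h(t')$. So $t'$ and $t''$ lie in one interval $j\Theta+I$, with $h_j$ a term of $\mathsf h$. Near such an interval, $\partial_tw(\cdot,\sigma)=0$.

We define, along the trajectory through $(t,z)$,
\[
W(t,z)=\int_0^T\partial_tw(t',\sigma)\,\mathbf 1_{\{\zeta(t')<0\}}\,dt' .
\]
If the trajectory meets the diagonal at a time $t''$, the preceding paragraph shows that $\zeta(t')$ has the sign of $t'-t''$ on the support of the integrand. Hence $W=w(t'',\sigma)$. If it does not meet the diagonal during the $i$-th window, then $W=0$. The function $\partial_tw(\cdot,\sigma)$ is supported in at most two intervals on which $\mathsf h'\ge0$. On each of them, \eqref{strip} shows that a trajectory spends a time at most $2\epsilon/\kappa$ in $\{|\zeta|\le\epsilon\}$, for small $\epsilon$. As the model flow is Lipschitz, so is $W$.

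It remains to prove (a) and (b). Points with $\sigma\le1.9\ell_i$ have $\mu\le1.9\ell_i$, so only the trajectories attached to windows $j<i$ matter. These have $\sigma\ge2.2\ell_i$, and they meet the diagonal before the time $i\Theta$. Afterwards they have $\zeta\ge0$, so that $\dot\mu=-\Sigma$. By induction on $i$, they have $\mu\le4\ell_i$ at the time $i\Theta$.

On $[i\Theta,t_{i+1}]$, we have $\Sigma\ge0$ where $\mu\le1.3\ell_i$, and $\Sigma\ge h_i'$ elsewhere. Hence $\mu\le1.3\ell_i$ at the time $t_i$, and $\mu\le1.5\ell_i$ during the $i$-th epoch. This proves (a).

Before the $i$-th window, $|\dot\mu|\le\kappa$ where $\mu\le2.2\ell_i$. So these trajectories have $\mu\ge2.2\ell_i-\kappa T$, and (b) is vacuous. On $[i\Theta,t_i]$, a point as in (b) satisfies $\zeta\ge h_i$, by the preceding paragraph. It also satisfies $\zeta=\sigma-\mu\ge0.14\ell_i-h_i-\kappa T$. Adding these two inequalities proves (b).
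\end{proof}

Let $W_N(t,x)=W(t,z)$, extended as an odd-odd function.

\subsubsection*{The two solutions}
Let $\tc$ be the zero of $\zeta^0$. Define $\tin\in(t_0,\tc)$ by
\[
NK_0e^{2N\zeta^0(\tin)}=\sqrt N .
\]
This will be the initial time. Fix $0\le\chi\in C_c^\infty((1,2)^2)$, with $\chi\le1$ and $\chi=1$ on $[\frac54,\frac74]^2$. Let $b_0=0$, and let $b_1,\dots,b_J$ be parameters with $|b_i|\le\sqrt N$.

At the time $\tc$, we define two packets for each $0\le i\le J$, an \emph{amplifier} $A_i$ and a \emph{relay} $R_i$:
\[
\begin{array}{c|c|c|c}
&\text{frame}&\text{frequencies}&\text{amplitude }a\\\hline
A_i&(e^{-Nz_1^i},\,e^{b_i}N^ie^{-Nz_2^i})&(K_i,K_i)&K_i^{-2/3}\\
R_i&(e^{-Nz_1^i},\,e^{b_i}N^{i+1}e^{-Nz_2^i})&(K_i,K_{i+1})&K_i^{-10}
\end{array}
\]
Their profiles are $2a\chi(y)\cos(\vartheta_1+\vartheta_2)$. To the profile of $A_0$, we add
\begin{equation}\label{trigger}
2s_0\chi(y)\cos\vartheta_1,\qquad s_0=\lambda^{-1}K_0^{19/2-\nu}.
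\end{equation}
Let $\omega^*(t)$ be the Euler solution equal to $\omega^*$ at the time $\tin$. We let $\Omega$ be the Euler solution with
\[
\Omega(\tc)=\omega^*(\tc)+W_N(\tc)+\sum_{i=0}^J(A_i+R_i),
\]
and $\omega_\lambda$ the solution of \eqref{QGSW} with $\omega_\lambda(\tin)=\Omega(\tin)=:\Omega_0^N$.

The summands have disjoint supports by Lemma \ref{lem:W}. All but the first are supported in $\{|x|\le e^{-cN}\}$. By Lemma \ref{lem:stab} and \eqref{comp}, we have $\Omega_0^N\in\cY$ for large $N$, and $\Omega_0^N\to\omega^*$ in $L^1$.

We follow two \emph{histories}, both starting at $\tc$. The \emph{reference} history is $\Omega$, from $\tc$ to $T$. The \emph{perturbed} history follows $\Omega$ backwards to $\tin$, and then $\omega_\lambda$ forwards to $T$. Along either history, $\omega$ denotes the vorticity and $G$ the kernel in use. Each summand is transported, and the packets keep their names. The origin is fixed by the flow, so the first summand $\omega^{\rm b}$ stays in a fixed annulus.

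\begin{lem}[Validity of the model]\label{lem:valid}
Along both histories, $\|\omega-\omega^{\rm b}-W_N\|_{L^\infty}\le C/N$. Every particle of $\omega-\omega^{\rm b}$ stays within $C/N$ of its model trajectory, in the coordinates $z$. For $\ell_{J+2}\le\mu\le20$,
\begin{equation}\label{strain}
\int_{|x|>e^{-N\mu}}\omega\,\partial_1\partial_2G\,dx=N\Sigma(t,\mu)+O(1).
\end{equation}
The constants do not depend on the parameters $b_i$.
\end{lem}

\begin{proof}
In polar coordinates, $W_N=w(t,-N^{-1}\log r)+O(N^{-1}|\log(\sin\theta\cos\theta)|)$ on the first quadrant. Both $W_N$ and this main term vanish unless $e^{-4N}\le r\le1$. As $\partial_1\partial_2G_0=x_1x_2/(\pi|x|^4)$, we get
\begin{equation}\label{strainW}
\int_{|x|>e^{-N\mu}}W_N\,\partial_1\partial_2G_0\,dx=\frac{2N}\pi\int_{-\infty}^\mu w(t,\sigma)\,d\sigma+O(1)=N\Sigma(t,\mu)+O(1).
\end{equation}

We claim that $\partial_1\partial_2(G_0*W_N)(x)=N\Sigma(t,-N^{-1}\log|x|)+O(1)$. Choose $d$ with $|x_d|\ge|x|/\sqrt2$, and localize $W_N$ smoothly to the disc of radius $|x|/4$ about $x$. The $x_d$-derivative of this piece is $O(1/|x|)$, so the piece contributes $O(1)$. So does the rest of $\{|x'|\le2|x|\}$. In the region $\{|x'|>2|x|\}$, replacing $x$ by $0$ in the kernel costs $O(1)$. The claim now follows from \eqref{strainW}.

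Let $e(t)=\|\omega-\omega^{\rm b}-W_N\|_{L^\infty}$. We average the claim over the segments in \eqref{U}, and use the bounds stated after \eqref{U}. For $z\in[\ell_{J+2},20]^2$, this shows that the true particles satisfy
\[
|\dot z-\Sigma(t,\mu)(1,-1)|\le C/N+Ce(t).
\]
Since $W$ is Lipschitz and constant along \eqref{model}, its rate of change along a true trajectory obeys the same bound. Also $e(\tc)\le1/N$. Gr\"onwall's lemma gives $e\le C/N$, and then the statement on trajectories. Finally, \eqref{strain} follows from \eqref{strainW}, \eqref{ker2} and $e\le C/N$.
\end{proof}

We let the frames of $A_i$ and $R_i$ evolve along each history by
\begin{equation}\label{frames}
\dot L_1=-S_iL_1,\qquad\dot L_2=S_iL_2,\qquad S_i(t)=\int_{|x|>r_i(t)}\omega\,\partial_1\partial_2G\,dx .
\end{equation}
Here $r_i(t)=e^{-N(z_1^i(t)-0.05\ell_i)}$ for $t<t_i$, and $r_i(t)=e^{-3N\ell_j}$ during each epoch $j\ge i$. By \eqref{strain}, $S_i=N\dot z_1^i+O(1)$. The frames therefore remain within bounded factors of the expressions in the table, evaluated at $z^i(t)$. By Lemma \ref{lem:valid}, each packet stays supported in $\{C^{-1}\le|x_d|/L_d\le C\}$.

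By \eqref{rigid}, along the perturbed history,
\[
\log\big(L_2^{A_i}/L_2^{R_{i-1}}\big)(t_i)=b_i-b_{i-1}+\theta_i(b).
\]
The functions $\theta_i$ are continuous, and bounded by a constant independent of $N$ and $b$. We apply Brouwer's theorem to the map $(b_i-b_{i-1})_i\mapsto(-\theta_i)_i$, on a cube of fixed size. This gives bounded parameters $b_i$ for which all these logarithms vanish, and we fix them. Since $S_{i-1}=S_i$ after $t_i$, we obtain
\begin{equation}\label{match}
L_2^{A_i}=L_2^{R_{i-1}}\quad\text{for }t\ge t_i,\text{ in the perturbed history}.
\end{equation}
In the reference history, these two lengths are comparable.

We only need to follow a few packets at a time. A \emph{group of index $i$} is either $\{A_i,R_i\}$ for $t\le t_i$, with $i\ge1$, or $\{R_{i-1},A_i,R_i\}$ during the $i$-th epoch. The relay $R_{-1}$ is absent.

\begin{lem}[The external field]\label{lem:ext}
Let $f$ be all the vorticity outside a group of index $i$. In the frame of each packet of the group,
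\[
\Psi_L[f]=S_iy_1y_2+\cO(K_i^{-5}).
\]
\end{lem}

\begin{proof}
In both cases, $\Lambda/r_i\le e^{-0.05N\ell_i+o(N)}=K_i^{-5}e^{o(N)}$. Lemma \ref{lem:far}(a) thus handles the part of $f$ in $\{|x|>r_i\}$.

Let $t\le t_i$, so that $\Lambda=L_1$. By Lemmas \ref{lem:W}(b) and \ref{lem:valid}, the rest of $f$ lies in the union of the disc $\{|x|\le\Lambda e^{-0.05N\ell_i}\}$ and the sector $\{|x_1|\le e^{-0.1N\ell_i}|x_2|\}$. The earlier packets lie in this disc, and the later ones lie outside $\{|x|\le r_i\}$. Lemma \ref{lem:far}(b) applies, with $\epsilon\le CNe^{-0.1N\ell_i}$.

During the $i$-th epoch, the curves $z^j$ with $j\le i$ have $\mu\ge3.4\ell_i$, and the others have $\mu\le2.6\ell_i$. By Lemma \ref{lem:W}(a), the rest of $f$ consists of the packets which precede $R_{i-1}$. They lie in $\{|x|\le CL_2/N\}$, and in the sector $\zeta\ge4\ell_i$. Lemma \ref{lem:far}(b) applies again, with $\epsilon\le e^{-N\ell_i}$.
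\end{proof}

\subsection{One echo}

Fix a group of index $i$, and write
\[
K=K_i,\quad\delta=\delta_i,\quad P=R_{i-1},\quad A=A_i,\quad R=R_i .
\]
The frequencies of $P$, $A$ and $R$ are $(K^2,K)$, $(K,K)$ and $(K,K^{1/2})$. Their amplitudes are $K^{-20}$, $K^{-2/3}$ and $K^{-10}$. The packets $A$ and $R$ share $L_1$, and their lengths $L_2$ differ by the factor $N$. The packets $P$ and $A$ share $L_2$ in the perturbed history, and $L_1^P/L_1^A\asymp K^{-1200}$ by \eqref{rigid}. Set $\tau=K^{-2400}$.

A \emph{stage} is a time interval, traversed in either direction, on which the group is fixed and $\zeta^i$ has one sign. It has \emph{type} $d=1$ if $\zeta^i\le0$, and type $d=2$ if $\zeta^i\ge0$.

The modes with $p=q$ form the \emph{carrier} of a profile, and the other modes form its \emph{signal}. A signal mode is \emph{resonant} if it lies on the $d$-th axis of $\mathbb Z^2$. We say that a transported packet \emph{has profile} $F$ if it differs from the packet built on $F$ by $O(e^{-nN})$ in $L^\infty$, for every $n$. It is \emph{prepared} if its carrier is
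\[
2a\chi\cos(\vartheta_1+\vartheta_2)+\cO(\delta a),
\]
and if, in the case of $A$, its mode $(0,0)$ is $\cO(K^{-13/6})$.

We write $\cE^{XY}$ for the operator of Lemma \ref{lem:int}(c), with target $X$ and source $Y$. The two directions are exchanged in a stage of type 2.

\begin{lem}[Evolution over a stage]\label{lem:stage}
Let $s,s_P,s_R\in[0,K^{-30}]$, with $s\le s_P$ if $P$ is present and $s_P=0$ otherwise. Assume that $s_R=K^{-19/2}s$ in type 1, and that $\tau s_P\le Cs$ in type 2. If $s_P\ne0$, assume \eqref{match}. Suppose that, at the start of the stage, the packets are prepared, and that:
\begin{itemize}
\item the signals of $P$ and $R$ are $\cO(s_P)$ and $\cO(s_R)$;
\item the signal of $A$ is $\cO(K^{1/3}s)$, and its resonant part is $\cO(s)$.
\end{itemize}
Then these properties hold throughout the stage. The signal of $P$ changes by $\cO(\delta s_P)$, and the resonant part of $A$ by $\cO(\delta s)$. In type 2, the signal of $R$ changes by $\cO(\delta s_R)$.

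Suppose further that the resonant part of $A$ is initially $2f\cos\vartheta_d+\cO(\delta s)$. In type 2, suppose that the resonant part of $P$ is initially $2f_P\cos\vartheta_2+\cO(\delta s_P)$. Here $f=\cO(s)$ and $f_P=\cO(s_P)$ are real functions of $y$. Put $\mathsf s_d=4(-1)^d\sin\vartheta_d\sin(\vartheta_1+\vartheta_2)$. Then the signal of $A$ changes by
\begin{equation}\label{incA}
K^{1/3}\chi\,\mathsf s_d\int\big(\cE^{AA}f+\mathbf 1_{\{d=2\}}\cE^{AP}f_P\big)\,dt+\cO(\delta K^{1/3}s).
\end{equation}
In type 1, the signal of $R$ changes by
\begin{equation}\label{incR}
K^{-19/2}\chi\,\mathsf s_1\int\cE^{RA}f\,dt+\cO(\delta s_R).
\end{equation}
The integrals are taken over the oriented stage.
\end{lem}

\begin{proof}
\emph{The profile equation.} For a packet with frequencies $(k_1,k_2)$, let $\mathsf D_j=\partial_{y_j}+k_j\partial_{\vartheta_j}$ and
\[
\{\Psi,F\}=\mathsf D_1\Psi\,\mathsf D_2F-\mathsf D_2\Psi\,\mathsf D_1F .
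\]
The motion \eqref{frames} of the frames removes the term $S_iy_1y_2$ of Lemma \ref{lem:ext}. We therefore seek a triple of profiles solving, for each packet,
\begin{equation}\label{prof}
\partial_tF+\{\Psi^{\rm ext}+\Psi[F],F\}=0 .
\end{equation}
Here $\Psi^{\rm ext}=\cO(K^{-5})$ is the given remainder in Lemma \ref{lem:ext}, and it does not depend on $\vartheta$. The field $\Psi[F]$ is linear in the triple, and is defined as follows.

The field of a packet on itself, and the fields between $A$ and $R$ or between $A$ and $P$, are defined mode by mode by Lemma \ref{lem:int}. Between distinct packets, only the mode $(0,0)$ and the resonant modes are transmitted, by parts (a) and (b) of that lemma. Resonant modes pass between $A$ and $R$ only in type 1, and between $A$ and $P$ only in type 2. If $P$ is present and $s_P=0$, there are no signals. Comparable lengths then suffice in place of \eqref{match}, after a bounded dilation of the source. The fields between $P$ and $R$ are treated as independent of $\vartheta$. They are $\cO(K^{-10})$ by Lemma \ref{lem:far}(b), because the lengths $L_2$ of these packets differ by a factor $\asymp N$.

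\smallskip
\emph{A contraction property.} Let $\tilde s_R=K^{1/6}s_R$ in type 1, and $\tilde s_R=s_R$ in type 2. Let $\cX$ be the space of families of time-dependent triples whose parts are $\cO$ of the following weights:
\[
\begin{array}{c|c|c}
&\text{carrier}&\text{signal}\\\hline
A&K^{-2/3},\ \text{and }K^{-13/6}\text{ for }(0,0)&s\text{ if resonant},\ K^{1/2}s\text{ otherwise}\\
R&K^{-10}&\tilde s_R\\
P&K^{-20}&s_P
\end{array}
\]
We claim that
\begin{equation}\label{contr}
\{\Psi^{\rm ext},F'\}\in\delta\cX\quad\text{and}\quad\{\Psi[F],F'\}\in\delta\cX,\qquad\text{for all }F,F'\in\cX .
\end{equation}

Consider a mode $(p,q)$ of $\Psi$ with coefficient $k_1^{-[p]}k_2^{-[q]}\cO(v)$. The bracket with this mode multiplies sizes by at most the following \emph{rate}:
\[
v\ \ \text{if }pq\ne0,\qquad k_2v\ \ \text{if }q=0\ne p,\qquad k_1v\ \ \text{if }p=0\ne q,\qquad\max(k_1,k_2)v\ \ \text{if }p=q=0 .
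\]
Lemma \ref{lem:int} now gives the following rates. The fields which do not depend on $\vartheta$ are counted in the first column.
\[
\begin{array}{c|c|c}
\text{target}&\text{carrier fields}&\text{signal fields}\\\hline
A&K^{-2/3}&Ks\text{ if resonant},\ K^{1/2}s\text{ otherwise}\\
R&K^{-1}&K\tilde s_R+\mathbf 1_{\{d=1\}}K^{1/2}s\\
P&K^{-1/6}&K^2s_P
\end{array}
\]
In the first row, Lemma \ref{lem:int}(b) controls the modes of $A$ on the nonresonant axis. The resonant fields coming from $R$ and $P$ have $v\le\tilde s_R\le s$ and $v\le\tau s_P\le Cs$, respectively. The entry $K^{-1/6}$ comes from the mode $(0,0)$ of $A$.

Two carrier modes produce a carrier mode, whereas a carrier mode and a signal mode produce a signal mode. Multiplying each rate by each weight, and using $s,s_P,s_R\le K^{-30}$, proves \eqref{contr}, except in two cases concerning $A$.

First, a resonant field acting on a carrier mode $(n,n)$ with $n\ne0$ gives a term of size $Ks\cdot K^{-2/3}=\delta K^{1/2}s$. This is admissible, because the resulting mode is not resonant.

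Second, the nonconstant carrier modes contribute to the mode $(0,0)$. The average of $\{\Psi,F'\}$ in $\vartheta$ equals
\[
\partial_{y_2}\overline{F'\mathsf D_1\Psi}-\partial_{y_1}\overline{F'\mathsf D_2\Psi},
\]
where the bar denotes this average. For these modes, $\mathsf D_j\Psi=\cO(K^{-5/3})$. Their contribution is therefore $\cO(K^{-7/3})=\cO(\delta K^{-13/6})$. This proves \eqref{contr}.

\smallskip
\emph{Iteration.} Let $F^0\in\cX$ be the initial triple, and set
\[
F^{n+1}=F^0-\int^t\{\Psi^{\rm ext}+\Psi[F^n],F^n\}\,dt .
\]
The supports do not grow. By \eqref{contr}, $F^{n+1}-F^n$ and its time derivative belong to $\delta^{n+1}\cX$ for each fixed $n$.

Let $g$ be the sum of the packets built on $F^n$. Let $V$ be the velocity generated by the true vorticity outside the group. Then $g$ solves the equation of Lemma \ref{lem:stab} with $\|r\|_{L^\infty}\le\delta^ne^{o(N)}$. The true packets of the group solve it with $r=0$, and with the same $V$. By that lemma, the two flows differ by at most $C\delta^{cn}$, where $c>0$ does not depend on $n$. Since $\|\nabla g\|_{L^\infty}\le e^{CN}$, the two vorticities differ by at most $e^{CN}\delta^{cn}$ in $L^\infty$, with $C$ independent of $n$. The packets lie in disjoint regions, so this holds for each of them.

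Now let $n=n(N)$ tend to infinity sufficiently slowly. We obtain a triple $F$ of profiles for the true packets, with
\[
F-F^0\in\delta\cX,\qquad F-F^1\in\delta^2\cX .
\]
The first inclusion gives the first part of the lemma.

\smallskip
\emph{The main terms.} By the second inclusion, it suffices to compute $F^1-F^0$. By the table of rates, only the action of a resonant field on $2a\chi\cos(\vartheta_1+\vartheta_2)$ can exceed the errors in \eqref{incA} and \eqref{incR}. In type 1, Lemma \ref{lem:int}(c) shows that this field is
\[
\Psi=2K^{-1}(\cE f)\cos\vartheta_1+\cO(\delta s/K),
\]
with $\cE=\cE^{AA}$ or $\cE^{RA}$. The main part of $-\{\Psi,F^0\}$ is then
\[
-\mathsf D_1\Psi\,\mathsf D_2F^0=-4ak_2\chi\,(\cE f)\sin\vartheta_1\sin(\vartheta_1+\vartheta_2)+\cO(\delta ak_2s).
\]
Here $ak_2=K^{1/3}$ for $A$, and $ak_2=K^{-19/2}$ for $R$. In type 2, the main part is $\mathsf D_2\Psi\,\mathsf D_1F^0$, and the computation is the same.
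\end{proof}

\subsection{The cascade}

We say that a packet \emph{carries a signal of size $s$ in direction $d$, with error $\delta$}, if its signal is $\cO(s)$ and its signal modes on the $d$-th axis add up to $2f\cos\vartheta_d+\cO(\delta s)$. Here $f=\cO(s)$ must be real and of one sign, with $|f|\ge e^{-o(N)}s$ on $[\frac54,\frac74]^2$. Observe that
\begin{equation}\label{trig}
\mathsf s_1=-2\cos\vartheta_2+2\cos(2\vartheta_1+\vartheta_2),\qquad\mathsf s_2=2\cos\vartheta_1-2\cos(\vartheta_1+2\vartheta_2).
\end{equation}

We first show that the difference between the two equations produces a signal.

\begin{lem}[The seed]\label{lem:seed}
When the perturbed history returns to the time $\tc$, the relay $R_0$ carries a signal of size $K_0^{-\nu}$ in direction 2, with error $\delta_1$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:stage} to the backward leg, and then to the forward leg. Both are stages of type 1, and by \eqref{trigger} we may take $s=s_0$ and $f=s_0\chi$ in both. Since $K_0^{-19/2}s_0=\lambda^{-1}K_0^{-\nu}$ and $\delta_0/\lambda=\delta_1$, formula \eqref{incR} shows that the signal of $R_0$ is
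\[
\lambda^{-1}K_0^{-\nu}\chi\,\mathsf s_1\,\mathcal D+\cO(\delta_1K_0^{-\nu}),\qquad
\mathcal D=\int_{\tin}^{\tc}\big(\cE_{\beta^\lambda(t),1/N}-\cE_{\beta^0(t),1/N}\big)\chi\,dt .
\]
Here $\beta^0$ and $\beta^\lambda$ are the values of $K_0L_2^{R_0}/L_1^{R_0}$ on the backward and forward legs. We must prove that $\mathcal D=\cO(\lambda)$, that $\mathcal D$ has one sign, and that $|\mathcal D|\ge\lambda e^{-o(N)}$ on $[\frac54,\frac74]^2$.

Let $t'=t-\tin$, and let $S^0$ and $S^\lambda$ be the values of $S_0$ on the two legs. Both are comparable to $N$, by \eqref{strain} and $h_0'\ge0$. Moreover, $\dot\beta=2S\beta$ and $\beta^0(\tin)=\beta^\lambda(\tin)\asymp\sqrt N$. The times $t'\ge N^{-1/2}$ thus contribute a negligible amount to $\mathcal D$, and we assume $t'\le N^{-1/2}$.

Let $X$ and $X_\lambda$ be the two flows from $\tin$, and set
\[
D(t)=\sup_{\supp\Omega_0^N}\frac{|X_\lambda-X|}{|X|}.
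\]
On this support, $e^{-CN}\le|X|\le C$. As long as $D\le\frac1{10}$, we claim that
\begin{equation}\label{rel}
|\cB_0(\omega_\lambda-\Omega)(x)|\le CN(D+\lambda^2)|x|\qquad\text{for }e^{-CN}\le|x|\le C .
\end{equation}
The field vanishes at the origin, so we may use the kernel $\nabla^\perp G_0(x-X)-\nabla^\perp G_0(-X)$. For $|X|\ge4|x|$, its $X$-gradient is $O(|x||X|^{-3})$, which gives $CD|x|\int|X|^{-2}|\Omega_0^N|\le CND|x|$. For $|X|\le4|x|$, the displacement is at most $4(D+\lambda^2)|x|$, and we estimate each of the two terms as in Lemma \ref{lem:stab}. This proves \eqref{rel}.

The quantity $|v(X_\lambda)-v(X)|$ obeys the same bound with $x=X$. Also, $|v(X)|\le CN|X|$, and $|(\cB_\lambda-\cB_0)\omega_\lambda|\le C\lambda|x|$ by \eqref{U} and \eqref{ker2}. Gr\"onwall's lemma and continuity give $D\le C\lambda t'e^{CNt'}$.

The same particles lie in $\{|x|>r_0\}$ on both legs. Hence, by \eqref{ker2},
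\[
S^\lambda-S^0=\int_{|x|>r_0}\omega_\lambda\,\partial_1\partial_2(G_\lambda-G_0)\,dx+O(ND)=\lambda(c_*+o(1))+O(ND).
\]
Integrating in time, we obtain
\begin{equation}\label{Delta}
\Delta:=\log(\beta^\lambda/\beta^0)=2\lambda t'(c_*+o(1))+O\big(\lambda Nt'^2e^{CNt'}\big).
\end{equation}
In particular, $|\Delta|\le\lambda e^{o(N)}$. As $\beta\partial_\beta\cE_{\beta,1/N}$ is bounded, it follows that $\mathcal D=\cO(\lambda)$.

For the lower bound, fix $y,y'\in[1,2]$, and let $\mathsf E(\beta)=N^{-1}e^{-\beta y}\sinh(\beta y'/N)$. For large $\beta$ and $N$, we have $-\partial_\beta\log\mathsf E\in[\frac12,2]$. Moreover, $\beta^0\Delta\to0$ and $\beta^0(t)-\beta^0(\tin)\ge cN^{3/2}t'$. This last difference is bounded for $t'\le N^{-3/2}$. Therefore
\[
\mathsf E(\beta^\lambda)-\mathsf E(\beta^0)=-\Delta(t)\,\varpi(t)\,\beta^0(\tin)\,\mathsf E(\beta^0(\tin)),
\]
where $0<\varpi\le Ce^{-cN^{3/2}t'}$, and $\varpi\ge c$ for $t'\le N^{-3/2}$.

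In $\int\Delta\varpi\,dt$, the first term of \eqref{Delta} contributes a quantity with the sign of $c_*$ and of modulus at least $c\lambda N^{-3}$. The second term contributes $O(\lambda N^{-7/2})$. Since $\mathsf E(\beta^0(\tin))\ge e^{-C\sqrt N}$, the time integral of $\mathsf E(\beta^\lambda)-\mathsf E(\beta^0)$ has the sign of $-c_*$ and modulus at least $\lambda e^{-o(N)}$. This holds uniformly in $y$ and $y'$, which proves the lemma.
\end{proof}

\begin{lem}[Propagation]\label{lem:cascade}
For $0\le i\le J$, the relay $R_i$ is prepared at the time $t_{i+1}$, in both histories. In the reference history, it has no signal. In the perturbed history, it carries a signal of size $K_i^{-\nu}$ in direction 2, with error $\delta_{i+1}$.
\end{lem}

\begin{proof}
For $i=0$, the interval $[\tc,t_1]$ is a stage of type 2. Apply Lemma \ref{lem:stage} with $s=K_0^{1/3}s_0$. We take $s_R=0$ in the reference history. In the perturbed history, we take $s_R=K_0^{-\nu}$ and use Lemma \ref{lem:seed}.

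Let $i\ge1$. Lemma \ref{lem:stage}, applied to $\{A_i,R_i\}$ with $s=s_R=0$, shows that these packets are prepared and have no signal at the time $t_i$. In the reference history, we continue through the $i$-th epoch with $s=s_P=s_R=0$, and there is nothing more to prove.

In the perturbed history, $P$ carries a signal of size $K^{-2\nu}$ with error $\delta$, by induction. The zeros of $\zeta^i$ divide the epoch into an initial stage of type 1, then $2k$ \emph{complete} stages of types $2,1,\dots,2,1$, and a final stage of type 2. In the initial stage, we take $s=s_R=0$ and $s_P=K^{-2\nu}$. Number the other stages by $n=1,\dots,2k+1$, and take in the $n$-th one
\[
s=s_n:=K^{(n-1)/3}\tau K^{-2\nu},\qquad s_P=K^{-2\nu}+s_n .
\]
In a stage of type 2, let $s_R$ keep its preceding value. By the definition of $\nu$,
\begin{equation}\label{balance}
K^{-19/2}s_{2k}=K^{-\nu}.
\end{equation}
In particular, $s_n\le K^{10-\nu}$, and the size conditions of Lemma \ref{lem:stage} hold.

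During a complete stage, the parameter $\beta$ of each operator in \eqref{incA} and \eqref{incR} starts above $Ke^{-o(N)}$. It then drops below $Ke^{-0.19N\ell_i}\ll1$. Since $|\dot\beta|\le CN\beta$, it spends a time at least $c/N$ in $[1,2]$. For such $\beta$, and $\rho=1$ or $\rho\le1/N$, we have $\mathsf E_{\beta,\rho}\ge c\rho^2$ on $[1,2]^2$. At all other times, the kernel is positive.

In the first complete stage, $f=0$, and $\cE^{AP}$ has $\rho^2\asymp\tau$. By \eqref{incA} and \eqref{trig}, the amplifier then carries a signal of size $s_2$ in direction 1, with error $\delta$.

For $2\le n\le2k$, suppose that $A$ enters the $n$-th stage with a signal of size $s_n$ in the resonant direction. Its old signal is $\cO(\delta s_{n+1})$. So is the contribution of $P$ to \eqref{incA}, because $\tau s_P\le C\delta s_n$. By \eqref{incA}, \eqref{trig} and the positivity of the kernel, $A$ leaves the stage with a signal of size $s_{n+1}$ in the other direction, with error $\delta$.

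In the same way, \eqref{incR} and \eqref{balance} show that $R$ leaves the stage $2k$ with a signal of size $K^{-\nu}$ in direction 2, with error $\delta$. The final stage changes this signal only by $\cO(\delta K^{-\nu})$. Since $\delta\le\delta_{i+1}$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $L$ be the frame of $R_J$ at the time $T$ in the perturbed history. In its coordinates, set
\[
\varphi(x)=\chi(y)\cos(K_{J+1}y_2),
\]
on the first quadrant only. In both histories, $R_J$ is the only piece of vorticity which meets $\supp\varphi$.

In the reference history, the frame of $R_J$ is comparable to $L$, and there is no signal. Each mode $(p,p)$ with $p\ne0$ oscillates in $y_1$, and the product of $\varphi$ with the mode $(0,0)$ oscillates in $y_2$. Hence $\int\varphi\,\Omega(T)$ is negligible.

In the perturbed history, only the modes $(0,\pm1)$ contribute, up to a negligible error. By Lemma \ref{lem:cascade},
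\[
\Big|\int\varphi\,\omega_\lambda(T)\,dx\Big|\ge e^{-o(N)}L_1L_2K_J^{-\nu}.
\]
Since $z^J(T)=(7,5)\ell_J+\kappa T(1,-1)$, we have $L_1,L_2\ge e^{-8N\ell_J}$ and $\|\varphi\|_{H^m}\le e^{9mN\ell_J}$. Therefore
\[
\norm{(\omega_\lambda-\Omega)(T)}_{H^{-m}}>e^{-(17+9m+\nu)N\ell_J}=\lambda^{1200(17+9m+\nu)2^{-J}}.
\]
A translation of time by $\tin$ completes the proof.
\end{proof}

\section{Proof of the main theorems}

\subsection{Strong convergence and its rate}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $X_\lambda$ and $X$ be the two flows. We regard $\omega_\lambda$ as a solution of the Euler equations with the additional drift
\[
V'=(\cB_\lambda-\cB_0)\omega_\lambda .
\]
By \eqref{ker1}, $|V'|\le CM\sqrt\lambda$. If the datum has compact support, then $|V'|\le C\lambda|\log\lambda|$ on $\supp\omega_\lambda(t)$ by \eqref{ker2}, because the velocities are bounded.

\smallskip
(i) By interpolation, the data converge in $L^{4/3}\cap L^4$. Lemma \ref{lem:stab}, with $\mathcal S=\R^2$, gives the uniform convergence of the flows and of the velocities. As $X^{-1}$ is uniformly continuous, $Z_\lambda=X^{-1}\circ X_\lambda$ tends uniformly to the identity. Moreover,
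\[
\|\omega_\lambda-\Omega\|_{L^p}\le\|\omega_{0,\lambda}-\Omega_0\|_{L^p}+\|\Omega_0-\Omega_0\circ Z_\lambda\|_{L^p}.
\]
We conclude by \eqref{comp}, or by uniform continuity if $p=\infty$. For the last assertion, let $f_\lambda=\omega_{0,\lambda}-\Omega_0$. Two applications of Lemma \ref{lem:dual} give
\[
\|\omega_\lambda-\Omega\|_{\dot H^{-1}}\le\|f_\lambda\|_{\dot H^{-1}}+C\|X_\lambda-\mathrm{Id}\|_{L^\infty}\|f_\lambda\|_{L^2}+C\|X_\lambda-X\|_{L^\infty}\|\Omega_0\|_{L^2}\longrightarrow0 .
\]

\smallskip
(ii) Apply Lemma \ref{lem:stab} with $\mathcal S=\supp\Omega_0$, and then Lemma \ref{lem:dual} with $p=2$.

\smallskip
(iii) Let $d\mathfrak m=|\Omega_0|\,dx$ and $d=|X_\lambda-X|$. By \eqref{max}, for almost every particle,
\[
\partial_td\le\Gamma d+f,\qquad\Gamma=g\circ X_\lambda+g\circ X,\qquad g=C\mathcal M\nabla v,\qquad f=|u_\lambda-v|\circ X_\lambda .
\]
For $q\ge2$, the Calder\'on--Zygmund and maximal inequalities give $\|g\|_{L^q}\le Cq\|\Omega_0\|_{L^q}$. Let $\varrho=C_1\|\Omega_0\|_{L^\infty}$, where $C_1$ is a large absolute constant. Summing the exponential series, we find
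\[
\int\big(e^{2g/\varrho}-1-2g/\varrho\big)\,dx\le\|\Omega_0\|_{L^1}/\|\Omega_0\|_{L^\infty}.
\]
Both flows preserve Lebesgue measure, so the Cauchy--Schwarz inequality yields $\int e^{\Gamma/\varrho}d\mathfrak m\le CM$. By Jensen's inequality in time, for $t'<t$,
\begin{equation}\label{jensen}
\int\exp\Big(\frac1{\varrho(t-t')}\int_{t'}^t\Gamma\Big)\,d\mathfrak m\le CM .
\end{equation}

Let $T_*=1/(4\varrho)$. For $t\le T_*$, define $p(t)\in[2,4]$ and $D(t)$ by
\[
\frac1{p(t)}=\frac14+\varrho t,\qquad D(t)=\|d(t)\|_{L^{p(t)}(\mathfrak m)} .
\]
Since $u_\lambda-v=\cB_0(\omega_\lambda-\Omega)+V'$, Lemma \ref{lem:dual} gives $\|f(t)\|_{L^{p(t)}(\mathfrak m)}\le C(D(t)+\varepsilon_\lambda)$. On the other hand,
\[
d(t)\le\int_0^t\exp\Big(\int_{t'}^t\Gamma\Big)f(t')\,dt' .
\]
We apply H\"older's inequality with $1/p(t)=\varrho(t-t')+1/p(t')$, and use \eqref{jensen}. This gives
\[
D(t)\le C\int_0^t\big(D(t')+\varepsilon_\lambda\big)\,dt' .
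\]
Hence $\|d(t)\|_{L^2(\mathfrak m)}\le CD(t)\le Ct\varepsilon_\lambda$, and Lemma \ref{lem:dual} proves (iii).

\smallskip
(iv) For $\varphi\in C_c^\infty$ and $t\le T_*$, the bounds just obtained give
\begin{equation}\label{test}
\begin{aligned}
\frac d{dt}\int\varphi\,(\omega_\lambda-\Omega)\,dx&=\int\big[(u_\lambda\cdot\nabla\varphi)\circ X_\lambda-(v\cdot\nabla\varphi)\circ X\big]\Omega_0\,dx\\
&=\int V'\cdot\nabla\varphi\;\omega_\lambda\,dx+O(t\varepsilon_\lambda).
\end{aligned}
\end{equation}
Indeed, the remaining terms are bounded by $C\|d\|_{L^2(\mathfrak m)}$, by Lemma \ref{lem:dual} and the bound for $\Gamma$ in $L^2(\mathfrak m)$.

Let $\Omega_0$ be as in the statement. After a translation, $\int x\,\Omega_0=0$, and this moment is conserved because the kernel of $\cB_\lambda$ is odd. By \eqref{ker2},
\[
V'=\frac{\lambda|\log\lambda|}{8\pi}\Big(\int\Omega_0\Big)x^\perp+O(\lambda)\qquad\text{on }\supp\omega_\lambda .
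\]
Since $\Omega_0$ is not radial, we can choose $\varphi$ with $\int x^\perp\cdot\nabla\varphi\;\Omega_0\ne0$. Then \eqref{test} equals $\lambda|\log\lambda|(c+O(t)+o(1))$ with $c\ne0$. Integration in time gives the lower bound.

Finally, let $\Omega_0$ be the indicator function of two unit discs centered at $0$ and at $(\lambda^{-1/2},0)$. Take $\varphi=x_2$ on $\{|x|\le2\}$. For small $t$, on the first patch,
\[
V'\cdot\nabla\varphi=\tfrac12\big(\mathsf K_1(1)-1\big)\sqrt\lambda+o(\sqrt\lambda).
\]
As $\mathsf K_1(1)<1$, the identity \eqref{test} gives the lower bound $ct\sqrt\lambda$.
\end{proof}

\subsection{Sharpness of the exponential loss}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For integers $J,m,n\ge1$, let $\mathcal U_{J,m,n}$ be the set of $\Omega_0\in\cY$ such that
\[
\norm{(\omega_\lambda-\Omega)(t)}_{H^{-m}}>\lambda^{C_m2^{-J}}
\]
for some $\lambda\in(0,1/n)$ and some $t\le(J+1)\Theta$. This set is open, by continuous dependence on the data. The functions $\omega^*$ allowed in Proposition \ref{prop:main} are dense in $\cY$, so the set is also dense. By Baire's theorem, the intersection of all these sets is a dense $G_\delta$.

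Given $T\ge2\Theta$, take $J=\lfloor T/\Theta\rfloor-1$. Then $2^{-J}\le4\cdot2^{-T/\Theta}$, and the theorem follows after multiplying $C_m$ by $4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $J$ as above. We modify the perturbed history: once it has returned to $\tc$, we continue it by \eqref{Euler} in place of \eqref{QGSW}. The parameters $b_i$ are chosen for this modified history.

The difference between the two kernels was used only in Lemma \ref{lem:seed}, which concerns $[\tin,\tc]$. All other estimates of Section 3 hold for both kernels. We thus obtain two Euler solutions on $[\tc,(J+1)\Theta]$, whose velocities at the final time are at distance at least $\lambda^{C2^{-J}}$ in $L^2$, with $C$ absolute.

Since $\tc-\tin\le\Theta$, their vorticities at the time $\tc$ are supported in a fixed disc. By Theorem \ref{thm:1}(ii), their velocities at that time are at distance $\epsilon\le\lambda^c$, with $c>0$ absolute. By uniqueness, $\epsilon>0$. The final distance is therefore at least $\epsilon^{(C/c)2^{-J}}$.
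\end{proof}

\end{document}
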